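\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}
\newcommand{\third}{\tfrac13}
\newcommand{\eqdef}{\stackrel{\text{\tiny def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Weak solutions of a regularised Burgers equation]
{A short construction of the conservative and dissipative solutions
of a regularised Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

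\begin{abstract}
Guelmame, Junca, Clamond and Pego proved that a Hamiltonian regularisation of the
Burgers equation has global weak solutions of two kinds, conservative and dissipative.
A short, self-contained proof of both results is given. The equation is written as an
oscillator for the square root of the Jacobian of the flow, and the two kinds of
solutions differ only by a positive part. A single contraction in $L^1_tL^2_\xi$
produces both, with an explicit time step controlled by the energy. The dissipation of
energy and the Oleinik inequality follow from concavity in time. The initial datum is
any bounded function with a square-integrable derivative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shocks can be regularised without adding viscosity or dispersion, as Clamond and
Dutykh \cite{CD} observed for the shallow water system. The scalar counterpart of
their model is the regularised Burgers (rB) equation studied by Guelmame, Junca,
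Clamond and Pego \cite{GJCP}. Given a length $\ell>0$, it reads
\begin{equation}\label{rB}
u_t+u\,u_x+\ell^2P_x=0,\qquad
P(t,x)\eqdef\frac1{4\ell}\int_\R e^{-|x-z|/\ell}\,u_x(t,z)^2\ud z .
\end{equation}
For smooth solutions, the energy production
\begin{equation}\label{production}
\mathcal E[u]\eqdef\left[\half u^2+\half\ell^2u_x^2\right]_t
+\left[\third u^3+\ell^2uP+\half\ell^2u\,u_x^2\right]_x
\end{equation}
vanishes. Slopes blow up in finite time, however. The main result of \cite{GJCP}
(Theorems 4.3 and 5.3 there) is the global existence of \emph{conservative} weak
solutions, for which $\mathcal E[u]=0$, and of \emph{dissipative} ones, for which
$\mathcal E[u]\le0$ and $u_x\le2/t$. The data need not vanish at infinity.

The proof in \cite{GJCP} adapts the two constructions of Bressan and Constantin
\cite{BCc,BCd} for the Camassa--Holm (CH) equation. The dissipative one is the harder,
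because its vector field is discontinuous. The characteristics that are about to break
are isolated in a set of small measure and their breaking times are compared. The time
step then depends on how the steep slopes are distributed, and not only on the energy.
Other Lagrangian constructions are due to Holden and Raynaud \cite{HRc,HRd} and to
Grunert, Holden and Raynaud \cite{GHR1,GHR2}, who treat non-vanishing asymptotics and
interpolate between the two kinds of solutions for a CH system. Dissipative solutions
with $H^1$ data can also be reached by compactness. This was done by Xin and Zhang
\cite{XZ} for CH, and by Guelmame \cite{G} for rB with a general uniformly convex flux,
using a truncated equation, higher integrability and Young measures.

The closest earlier method is that of Lee \cite{Lee}. Following the work of Lenells
\cite{Len} on the Hunter--Saxton equation, Lee simplified the construction of
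conservative periodic solutions of CH by taking as unknown the square root of the
Jacobian of the flow. We use the same unknown. To obtain dissipation we take its
positive part, as in the explicit dissipative solutions of the Hunter--Saxton equation
\cite{BChs}. The idea of measuring the energy relative to a fixed profile comes from
\cite{GJCP}, and the return to Eulerian variables is the usual one.

The aim of this paper is to show that, in these variables, both existence theorems
follow from one application of the contraction principle. Two short estimates make
this possible. Lemma~\ref{lem:force} controls the non-local force on the whole line,
however degenerate the flow is. Lemma~\ref{lem:cross}, an integration by parts, shows
that the discontinuous term becomes Lipschitz once it is integrated in time. Thus no
breaking times are compared, no characteristics are set apart, and no approximate
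equation is needed. We recover all the conclusions of the two theorems, under a weaker
assumption on the datum (Remark~\ref{rem:phi}). None of the results quoted above is
used in the proofs.

The Lagrangian system is derived in Section~\ref{sec:system} and solved in
Section~\ref{sec:exist}. Section~\ref{sec:euler} turns its solution into a weak
solution of \eqref{rB}. The two cases separate only in Sections~\ref{sec:cons}
and~\ref{sec:diss}, which contain Theorems~\ref{thm:cons} and~\ref{thm:diss}.

\section{Heuristic derivation of the Lagrangian system}\label{sec:system}

The change of variables $(t,x)\mapsto(t/\ell,x/\ell)$ reduces all our statements to
the case $\ell=1$, which is assumed in every computation below.

Let $u$ be a smooth solution and let $y$ be its flow: $y_t=u(t,y)$, $y(0,\xi)=\xi$.
Since $P-P_{xx}=\half u_x^2$, the slope $H=u_x(t,y)$ solves the Riccati equation
$H_t+\half H^2+P(t,y)=0$. In terms of $a=\sqrt{y_\xi}$ and $b=aH$, this becomes
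\[
a_t=\half b,\qquad b_t=-P(t,y)\,a,
\]
and we have $\mathrm dx=a^2\ud\xi$ and $u_x^2\ud x=b^2\ud\xi$. The wave breaks when
$a$ reaches $0$. We may either let $a$ change sign and keep $y_\xi=a^2$, or ignore the
labels $\xi$ at which $a\le0$. Accordingly, let
\[
\chi(a)\eqdef\one_{\{a\ne0\}}\quad\text{(conservative case)},\qquad
\chi(a)\eqdef\one_{\{a>0\}}\quad\text{(dissipative case)},
\]
and set
\[
\rho\eqdef\chi(a)\,a,\qquad h\eqdef\chi(a)\,b^2 .
\]
Thus $\rho=a$ in the first case and $\rho=a^+$ in the second. For any
$\rho\in L^2_{\rm loc}(\R)$ and $h\in L^1(\R)$, define
\begin{equation}\label{pdef}
Y(\xi)\eqdef\int_0^\xi\rho^2,\qquad
p(\xi)\eqdef\frac14\int_\R e^{-|Y(\xi)-Y(\eta)|}\,h(\eta)\ud\eta,\qquad
F(\rho,h)\eqdef p\,\rho .
\end{equation}
The system to be solved is
\begin{equation}\label{sys}
a_t=\half b,\qquad b_t=-F(\rho,h),
\end{equation}
with $(a,b)=(1,u_0')$ at $t=0$. The derivation above serves only as motivation.

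We write $\|\cdot\|_r$ for the norm of $L^r(\R)$ and $\dot H^1=\{f:f'\in L^2(\R)\}$.
Bounds, suprema and infima of $u_x(t,\cdot)$ are understood up to null sets of $x$.
Since $u(t,\cdot)$ will be locally absolutely continuous, such bounds also hold at
every point where the derivative exists. Two standard facts on locally absolutely
continuous functions are used freely. A monotone one is an admissible change of
variables in Lebesgue integrals. The derivative of any one vanishes almost everywhere
on each level set, and the chain rule holds for its truncations.

\section{Existence for the Lagrangian system}\label{sec:exist}

In this section and the next, $\chi$ is either of the two functions above.

\subsection{Two estimates}

\begin{lem}[Estimate of the force]\label{lem:force}
If $\rho,\tilde\rho\in L^2_{\rm loc}$, $\rho-\tilde\rho\in L^2$ and $h,\tilde h\in L^1$,
then
\[
\|F(\rho,h)\|_2\le\tfrac14\|h\|_1,\qquad
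\|F(\rho,h)-F(\tilde\rho,\tilde h)\|_2
\le\tfrac14\|h-\tilde h\|_1+\tfrac34\|\tilde h\|_1\|\rho-\tilde\rho\|_2 .
\]
\end{lem}

\begin{proof}
Fix $\eta$. Let $I$ be the interval between $\eta$ and $\xi$, and put
$z(\xi)=\int_I\rho^2$ and $K_\eta(\rho)=\rho\,e^{-z}$. Taking $z$ as variable on each
side of $\eta$, we get
\[
\int_\R\rho^2e^{-2z}\ud\xi\le2\int_0^\infty e^{-2z}\ud z=1,\qquad
\int_\R\rho^2z\,e^{-2z}\ud\xi\le2\int_0^\infty z\,e^{-2z}\ud z=\half .
\]
In particular $\|K_\eta(\rho)\|_2\le1$. For $\gamma\in L^2$, the Cauchy--Schwarz
inequality gives, pointwise in $\xi$,
\[
\Big|\frac{\mathrm d}{\mathrm ds}K_\eta(\rho+s\gamma)\big|_{s=0}\Big|
=e^{-z}\,\Big|\gamma-2\rho\int_I\rho\gamma\Big|
\le|\gamma|+2\|\gamma\|_2\,|\rho|\,z^{1/2}e^{-z}.
\]
The right-hand side has $L^2$ norm at most $3\|\gamma\|_2$, whatever $\rho$ is.
Integration along the segment from $\tilde\rho$ to $\rho$ yields
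$\|K_\eta(\rho)-K_\eta(\tilde\rho)\|_2\le3\|\rho-\tilde\rho\|_2$. Since
$F(\rho,h)=\frac14\int K_\eta(\rho)\,h(\eta)\ud\eta$, both claims follow from
Minkowski's inequality.
\end{proof}

The next lemma is the one-dimensional form of a truncation estimate familiar from
elliptic equations with $L^1$ data \cite{B+}.

\begin{lem}[Energy near breaking]\label{lem:cross}
Let $b$ be absolutely continuous on $[0,T]$, let $a_t=\half b$, and put
$B=|b(0)|+\int_0^T|b_t|\ud t$. Then, for every $\delta\ge0$,
\[
\int_0^Tb^2\,\one_{\{|a|\le\delta\}}\ud t\le6B\delta .
\]
\end{lem}

\begin{proof}
The function $g=\max\{-\delta,\min\{a,\delta\}\}$ satisfies $|g|\le\delta$ and
$2g_t=b\,\one_{\{|a|\le\delta\}}$ almost everywhere. As $|b|\le B$, the integral equals
$2\,[\,b\,g\,]_0^T-2\int_0^Tb_t\,g\ud t\le4B\delta+2B\delta$.
\end{proof}

\subsection{Local existence}
Let $a_0\in L^2_{\rm loc}$ and $b_0\in L^2$. To each $w\in X\eqdef L^1([0,T],L^2(\R))$
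we associate
\begin{equation}\label{ab}
b(t)=b_0-\int_0^tw\ud s,\qquad a(t)=a_0+\half\int_0^tb\ud s,\qquad
\Phi(w)(t)\eqdef F(\rho(t),h(t)).
\end{equation}
By a solution of \eqref{sys} on $[0,T]$ we mean the pair $(a,b)$ associated with a
fixed point of $\Phi$. For almost every $\xi$, it is absolutely continuous in $t$ and
satisfies \eqref{sys} at almost every time.

\begin{pro}\label{pro:local}
If $R>0$ and $\|b_0\|_2\le R$, then \eqref{sys} has a solution with datum $(a_0,b_0)$
on $[0,T]$, where $T=1/(4R)$.
\end{pro}

\begin{proof}
Let $w,\tilde w$ lie in the closed ball of radius $R$ in $X$. The functions of $\xi$
\[
B=|b_0|+\int_0^T|w|\ud t,\qquad\tilde B=|b_0|+\int_0^T|\tilde w|\ud t,\qquad
D=\int_0^T|w-\tilde w|\ud t
\]
satisfy $\|B\|_2,\|\tilde B\|_2\le2R$ and $\|D\|_2\le\|w-\tilde w\|_X$. Hence
$\|h(t)\|_1,\|\tilde h(t)\|_1\le4R^2$. By Lemma~\ref{lem:force},
$\|\Phi(w)\|_X\le TR^2\le R$, so $\Phi$ maps the ball into itself.

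Next, $|b-\tilde b|\le D$ and $|\rho-\tilde\rho|\le|a-\tilde a|\le\half TD$. If
$\chi(a)\ne\chi(\tilde a)$, then $a\tilde a\le0$, so that $|a|\le|a-\tilde a|$. Therefore
\[
|h-\tilde h|\le(B+\tilde B)\,D+b^2\,\one_{\{|a|\le TD/2\}} .
\]
Lemma~\ref{lem:cross}, applied for fixed $\xi$ with $\delta=\half TD(\xi)$, gives
\begin{equation}\label{key}
\int_\R\int_0^T|h-\tilde h|\ud t\ud\xi\le T\int_\R(4B+\tilde B)\,D\ud\xi
\le10\,RT\,\|D\|_2 .
\end{equation}
Using Lemma~\ref{lem:force} again, we conclude that
\[
\|\Phi(w)-\Phi(\tilde w)\|_X\le\left(\tfrac52RT+\tfrac32R^2T^2\right)\|D\|_2
\le\tfrac34\|w-\tilde w\|_X .
\]
Thus $\Phi$ is a contraction of the ball.
\end{proof}

\subsection{Global existence}
Split the integral in \eqref{pdef} as $p=p_++p_-$, where
\begin{equation}\label{ppm}
p_+=\tfrac14\,e^{Y}\int_\xi^{\infty}e^{-Y}h\ud\eta,\qquad
p_-=\tfrac14\,e^{-Y}\int_{-\infty}^\xi e^{Y}h\ud\eta .
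\end{equation}
Given a solution of \eqref{sys} with datum $(1,u_0')$, define
\begin{equation}\label{Uy}
q\eqdef p_+-p_-,\qquad U\eqdef u_0(\xi)-\int_0^tq\ud s,\qquad
y\eqdef\xi+\int_0^tU\ud s .
\end{equation}
Since $|q|\le p\le\frac14\|b\|_2^2$, the functions $p$, $q$, $U$ and $y-\xi$ are bounded
on $[0,T]\times\R$ whenever the solution exists on $[0,T]$.

\begin{pro}\label{pro:global}
Let $u_0\in\dot H^1\cap L^\infty$. Then \eqref{sys} has a solution with datum $(1,u_0')$
defined for all $t\ge0$. For every $t$, the functions $U$ and $y$ are locally absolutely
continuous in $\xi$, with
\begin{equation}\label{compat}
U_\xi=\rho\,b,\qquad y_\xi=\rho^2 .
\end{equation}
Moreover, almost everywhere,
\begin{equation}\label{laws}
\left[U\rho^2\right]_t+\left[p-\half U^2\right]_\xi=0,\qquad
\left[U^2\rho^2+b^2\right]_t+\left[2pU-\third U^3\right]_\xi=0 .
\end{equation}
If $u_0\in H^1$, then $\|U\rho\|_2^2+\|b\|_2^2$ does not depend on $t$.
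\end{pro}

\begin{proof}
Apply Proposition~\ref{pro:local} repeatedly, taking $R=1+\|b\|_2$ at the start of each
step. This gives a solution on an interval $[0,T^*)$, where either $T^*=\infty$ or
$\|b(t)\|_2$ is unbounded. We work on $[0,T]$ with $T<T^*$.

\medskip\noindent\textbf{Step 1: The identities.}
From \eqref{ppm} we get $\partial_\xi p_\pm=\pm(\rho^2p_\pm-\frac14h)$, hence
$p_\xi=q\rho^2$ and $q_\xi=p\rho^2-\half h$. On the other hand,
$\rho_t=\half\chi(a)\,b$ almost everywhere, so
\[
(\rho^2)_t=\rho\,b,\qquad(\rho\,b)_t=\half h-p\rho^2=-q_\xi,\qquad
(b^2)_t=-2p\rho\,b .
\]
Together with \eqref{Uy} and Fubini's theorem, the second relation gives
$U_\xi=\rho b$, and then the first gives $y_\xi=\rho^2$. The product rule now yields
\eqref{laws}. Since $y-\xi$ is bounded, $y(t,\cdot)$ is a non-decreasing map of $\R$
onto $\R$, and
\begin{equation}\label{cov}
\int_\R f(x)\ud x=\int_\R f(y)\,\rho^2\ud\xi
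\end{equation}
for every Borel function $f$ that is non-negative or integrable. In particular,
$2\int p\rho^2\ud\xi=\|h\|_1\le\|b\|_2^2$, because $y$ and $Y$ differ by a function of
$t$ only.

\medskip\noindent\textbf{Step 2: The energy estimate.}
Choose a bounded $\varphi\in C^1(\R)$ with $\varphi'\in L^2\cap L^\infty$ and
$u_0-\varphi\in L^2$, for instance $\varphi(x)=\int_0^1u_0(x+s)\ud s$. The bounded
function $V=U-\varphi(y)$ satisfies $V_t=-q-U\varphi'(y)$ and
$V_\xi=\rho b-\varphi'(y)\rho^2$. Hence
\begin{equation}\label{relative}
\left[V^2\rho^2+b^2\right]_t+\left[2pV-\third V^3\right]_\xi
=-\left(V^2+2p+2V\varphi(y)\right)\varphi'(y)\,\rho^2 .
\end{equation}
By Lemma~\ref{lem:force} and \eqref{cov}, both $b_t$ and
$(V\rho)_t=-q\rho-U\varphi'(y)\rho+\half V\chi(a)b$ are bounded in $L^2$ on $[0,T]$.
As $V\rho=u_0-\varphi$ at $t=0$, the energy
\[
E(t)\eqdef\|V\rho\|_2^2+\|b\|_2^2
\]
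is finite and Lipschitz, and can be differentiated under the integral sign. The
right-hand side of \eqref{relative} is also integrable in $\xi$. So, for almost every
$t$, the flux $2pV-\third V^3$ has limits as $\xi\to\pm\infty$. These limits are zero,
because $\int V^2y_\xi\ud\xi<\infty$ and $y\to\pm\infty$ force $\liminf|V|=0$ at both
ends. Integrating \eqref{relative}, we obtain
\[
|E'|\le\|\varphi'\|_\infty\,E+2\,\|\varphi\|_\infty\|\varphi'\|_2\,E^{1/2}.
\]
The constants do not depend on $T$. If $T^*$ were finite, Gronwall's lemma would bound
$\|b\|_2$ on $[0,T^*)$. Hence $T^*=\infty$. When $u_0\in H^1$, the choice $\varphi=0$
gives $E'=0$.
\end{proof}

\section{Return to the Eulerian variables}\label{sec:euler}

\begin{pro}\label{pro:euler}
In the setting of Proposition~\ref{pro:global}, the formula
$u(t,y(t,\xi))\eqdef U(t,\xi)$ defines a continuous weak solution of \eqref{rB} on
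$[0,\infty)\times\R$, with $u(0,\cdot)=u_0$ and
\begin{equation}\label{reg}
u-u_0\in\mathrm{Lip}([0,T],L^2),\qquad
\sup_{0\le t\le T}\|u(t,\cdot)-u_0\|_{H^1}<\infty\qquad\text{for all }T>0 .
\end{equation}
For every $t\ge0$,
\begin{equation}\label{slope}
u_x(t,y)=b/a\qquad\text{for almost every $\xi$ such that }\rho(t,\xi)\ne0 .
\end{equation}
For $\psi\in C_c^\infty((0,\infty)\times\R)$ and $\Psi(t,\xi)\eqdef\psi(t,y(t,\xi))$,
\begin{equation}\label{defect}
\langle\mathcal E[u],\psi\rangle=\half\iint(b^2-h)\,\Psi_t\ud\xi\ud t .
\end{equation}
Finally, if $u_0\in H^1$, then for every $t\ge0$
\begin{equation}\label{total}
\int_\R(u^2+u_x^2)\ud x=\int_\R(u_0^2+u_0'^{\,2})\ud x-\int_\R(b^2-h)\ud\xi .
\end{equation}
\end{pro}

\begin{proof}
\textbf{Step 1: The function $u$ and its slope.}
By \eqref{compat} and the Cauchy--Schwarz inequality,
\[
|U(t,\xi)-U(t,\eta)|\le\|b(t)\|_2\,|y(t,\xi)-y(t,\eta)|^{1/2}.
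\]
So $u$ is well defined, and on $[0,T]\times\R$ it is bounded and uniformly H\"older
continuous in $x$. It is jointly continuous because $U_t$ and $y_t$ are bounded there.

Fix $t$. For $f\in C_c^\infty(\R)$, \eqref{compat} and \eqref{cov} give
\[
\Big|\int_\R uf'\ud x\Big|=\Big|\int_\R U\,[f(y)]_\xi\ud\xi\Big|
=\Big|\int_\R b\,\rho\,f(y)\ud\xi\Big|\le\|b\|_2\|f\|_2 .
\]
Thus $\|u_x\|_2\le\|b\|_2$. Changing variables in
$U(\xi)-U(\eta)=\int_{y(\eta)}^{y(\xi)}u_x\ud x$, we find $\rho b=u_x(t,y)\rho^2$ almost
everywhere, which is \eqref{slope}. Since $\chi(a)=1$ exactly when $\rho\ne0$, it
follows that $u_x(t,y)^2\rho^2=h$. By \eqref{cov}, this gives $P(t,y)=p$. It also gives
\eqref{total}, in view of the last assertion of Proposition~\ref{pro:global}.

\medskip\noindent\textbf{Step 2: The equation and the energy balance.}
The function $\Psi$ has compact support and is absolutely continuous in each variable,
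with $\Psi_t=(\psi_t+u\psi_x)(t,y)$ and $\Psi_\xi=\psi_x(t,y)\rho^2$. For locally
integrable Borel functions $A$ and $J$ of $(t,x)$, \eqref{cov} therefore gives
\begin{equation}\label{transfer}
\iint\big(A\,\psi_t+(uA+J)\,\psi_x\big)\ud x\ud t
=\iint\big(A(t,y)\rho^2\,\Psi_t+J(t,y)\,\Psi_\xi\big)\ud\xi\ud t .
\end{equation}
Take first $A=u$ and $J=P-\half u^2$. The right-hand side vanishes by the first law in
\eqref{laws}, which proves \eqref{rB}. By Young's inequality,
$u_t=-uu_x-P_x\in L^\infty([0,T],L^2)$. With the continuity of $u$ and the bound on
$\|u_x\|_2$, this yields \eqref{reg}.

Take next $A=u^2+u_x^2$ and $J=2uP-\third u^3$. The left-hand side of \eqref{transfer}
is $-2\langle\mathcal E[u],\psi\rangle$, and $A(t,y)\rho^2=(U^2\rho^2+b^2)-(b^2-h)$.
The second law in \eqref{laws} then gives \eqref{defect}.
\end{proof}

\section{Global conservative solutions}\label{sec:cons}

The notions of solution in this section and the next are those of \cite{GJCP}.

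\begin{definition}
A \emph{global weak solution} with datum $u_0$ is a solution $u$ of \eqref{rB} in the
sense of distributions such that $u(0,\cdot)=u_0$ and, for each $T>0$,
$u\in\mathrm{Lip}([0,T],L^2_{\rm loc})$ and $u_x\in L^\infty([0,T],L^2_{\rm loc})$.
It is \emph{conservative} if the distribution $\mathcal E[u]$ in \eqref{production} is
zero.
\end{definition}

\begin{thm}\label{thm:cons}
For every $\ell>0$ and $u_0\in\dot H^1\cap L^\infty$, equation \eqref{rB} has a global
conservative solution satisfying \eqref{reg}. For every $T>0$,
\begin{equation}\label{anti}
\liminf_{t\uparrow T}\ \inf_{x}u_x(t,x)=-\infty\quad\Longrightarrow\quad
\lim_{t\downarrow T}\ \sup_{x}u_x(t,x)=+\infty .
\end{equation}
If $u_0\in H^1$, then for almost every $t>0$
\[
\int_\R(u^2+\ell^2u_x^2)\ud x=\int_\R(u_0^2+\ell^2u_0'^{\,2})\ud x .
\]
\end{thm}

\begin{rem}\label{rem:phi}
Theorems 4.3 and 5.3 of \cite{GJCP} assume in addition that $u_0-\phi\in H^1$ for some
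Lipschitz function $\phi$ with $\phi'\in L^1$, and assert that $u(t,\cdot)-\phi\in H^1$
for all $t$. This assertion is contained in \eqref{reg}. The additional assumption,
which forces $u_0$ to have limits at $\pm\infty$, is not needed here.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Let $u$ be given by Proposition~\ref{pro:euler} with $\chi(a)=\one_{\{a\ne0\}}$.

\medskip\noindent\textbf{Step 1: Conservation of the energy.}
By Lemma~\ref{lem:cross} with $\delta=0$, the function $b^2-h=b^2\one_{\{a=0\}}$
vanishes for almost every $(t,\xi)$. The local and global conservation laws follow from
\eqref{defect} and \eqref{total}.

\medskip\noindent\textbf{Step 2: The slope after breaking.}
Here $a_t=\half b$ and $b_t=-pa$, with $p$ bounded on $[0,T+1]\times\R$. For
$0\le s<t\le T+1$ and $N=|a(s)|+|b(s)|$, Gronwall's lemma gives, uniformly in $\xi$,
\[
b(t)=b(s)+O\big((t-s)N\big),\qquad
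a(t)=a(s)+\half(t-s)\,b(s)+O\big((t-s)^2N\big).
\]
Let $t=T+\varepsilon$ with $\varepsilon>0$ small. Under the hypothesis of \eqref{anti},
there is $s\in(T-\varepsilon^2,T)$ with $\inf_xu_x(s,x)<-\varepsilon^{-2}$. By
\eqref{cov} and \eqref{slope}, we have $0<|a(s)|\le\varepsilon^2|b(s)|$ on a set of
labels of positive measure. On this set,
\[
b(t)=b(s)\big(1+O(\varepsilon)\big),\qquad
a(t)=\half\varepsilon\,b(s)\big(1+O(\varepsilon)\big).
\]
For all small $\varepsilon$, it follows that $a(t)\ne0$ and $b(t)/a(t)\ge1/\varepsilon$
there. Using \eqref{cov} and \eqref{slope} once more, we get
$\sup_xu_x(T+\varepsilon,x)\ge1/\varepsilon$.
\end{proof}

\section{Global dissipative solutions}\label{sec:diss}

\begin{definition}
A global weak solution is \emph{dissipative} if $\mathcal E[u]\le0$ and if, for some
constant $C$, the Oleinik inequality $u_x(t,\cdot)\le C/t$ holds at every time $t>0$.
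\end{definition}

\begin{thm}\label{thm:diss}
For every $\ell>0$ and $u_0\in\dot H^1\cap L^\infty$, equation \eqref{rB} has a global
dissipative solution satisfying \eqref{reg}. For every $t>0$,
\begin{equation}\label{oleinik}
u_x(t,\cdot)\le\frac2t,\qquad\text{and}\qquad
u_x(t,\cdot)\le\frac{2M}{Mt+2}\quad\text{if }M\eqdef\sup u_0'<\infty .
\end{equation}
If $u_0\in H^1$, then for every $t>0$
\[
\int_\R(u^2+\ell^2u_x^2)\ud x\le\int_\R(u_0^2+\ell^2u_0'^{\,2})\ud x .
\]
\end{thm}

\begin{proof}
Let $u$ be given by Proposition~\ref{pro:euler} with $\chi(a)=\one_{\{a>0\}}$. Then
$a_{tt}=-\half p\,a^+\le0$. So, for almost every $\xi$, the function $a(\cdot,\xi)$ is
concave, with $a(0,\xi)=1$.

\medskip\noindent\textbf{Step 1: Dissipation of the energy.}
By concavity, $a(\cdot,\xi)$ is positive exactly on an interval $[0,\tau(\xi))$, where
$0<\tau\le\infty$. For $t\ge\tau$ we have $\rho=0$, so $b$ is constant in time. Hence
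$b^2-h$ equals $0$ for $t<\tau$ and $b(\tau,\xi)^2$ for $t\ge\tau$. For $\psi\ge0$,
\eqref{defect} becomes
\[
\langle\mathcal E[u],\psi\rangle
=-\half\int_{\{\tau<\infty\}}b(\tau(\xi),\xi)^2\,\Psi(\tau(\xi),\xi)\ud\xi\le0 .
\]
The inequality for the total energy follows from \eqref{total}, since $h\le b^2$.

\medskip\noindent\textbf{Step 2: The Oleinik inequality.}
The graph of $a$ lies below its tangents at the times $t$ and $0$. Thus
$1\le a-\half t\,b$ and $a\le1+\half t\,u_0'$. Where $a>0$, the first inequality gives
\[
\frac ba\le\frac2t\Big(1-\frac1a\Big)\le\frac2t .
\]
If $M<\infty$, the second one bounds the middle term by $2M/(Mt+2)$. By \eqref{slope}
and \eqref{cov}, this proves \eqref{oleinik}.
\end{proof}

\section{Conclusion and discussion}

Both kinds of global weak solutions of the rB equation come from the oscillator
$a_{tt}=-\half p\,\rho$, with $\rho=a$ or $\rho=a^+$. In the dissipative case, the
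energy density $h$ is a discontinuous function of the state $(a,b)$. Estimate
\eqref{key} shows that it is nevertheless a Lipschitz function of the trajectory. This
is why the dissipative solution costs no more than the conservative one, and why an
energy bound alone suffices to continue it. The breaking time $\tau$ appears only
afterwards, to locate the lost energy.

The argument concerns existence only. It does not address uniqueness among all
conservative or dissipative weak solutions. For the limits $\ell\to0$ and
$\ell\to\infty$, see \cite{GJCP,G}.

\end{document}
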